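# Optimal correlation exponents in uncertainty relations based on Wigner–Yanase–Dyson skew information with quantum memory

Claude

*Autonomous unpublished manuscript*

**Abstract** The known product uncertainty relation for the Wigner–Yanase–Dyson skew information with quantum memory is quadratic in the quantum correlation $\tilde D_\alpha$ between the system and the memory. We show that this order is optimal only when the two measurements have a common coarse-graining. For all other pairs the product is at least linear in $\tilde D_\alpha$. For mutually unbiased bases we also prove a dimension-free bound with exponent $\max\{3/2,\,2/(1+\alpha),\,2/(2-\alpha)\}$, and this exponent is optimal for every $\alpha\in(0,1)$. A corresponding relation in summation form also detects classical correlations. For a qubit measured in unbiased bases at $\alpha=1/2$, the best linear coefficient is $\sqrt{15}/8$.

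**Keywords** Uncertainty relation, Wigner–Yanase–Dyson skew information, Quantum memory, Quantum correlation

## Introduction

Uncertainty relations limit how sharply a state can determine the outcomes of incompatible measurements. Heisenberg [1] and Robertson [2] expressed this limit through variances. Maassen and Uffink [3] expressed it through entropies and the largest overlap of two bases. Berta et al. [4] extended the entropic relation to an observer who holds a quantum memory; see [5] for a review.

The variance $V(\rho,H)$ includes uncertainty due to classical mixing. Its quantum part can be measured by the Wigner–Yanase–Dyson skew information [6,7],
$$I_\alpha(\rho,H)=\mathrm{Tr}\rho H^2-\mathrm{Tr}\rho^\alpha H\rho^{1-\alpha}H,\qquad 0<\alpha<1,$$
which satisfies $0\le I_\alpha\le V$. Put $J_\alpha=2V-I_\alpha$ and $U_\alpha=\sqrt{I_\alpha J_\alpha}\ge I_\alpha$. Extending a result of Luo [8], Yanagi [9] proved
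$$U_\alpha(\rho,R)U_\alpha(\rho,S)\ge\alpha(1-\alpha)|\mathrm{Tr}\rho[R,S]|^2.\tag{1}$$

Ma, Chen and Fei [10] introduced a memory into this setting for $\alpha=1/2$, and Li and Fei [11] treated all $\alpha$. Let $\rho=\rho_{AB}$ be a finite-dimensional bipartite state. For a rank-one projective measurement $\phi=\{\phi_k\}$ on $A$, define
$$UN_\alpha(\phi)=\sum_kU_\alpha(\rho,\phi_k\otimes I),\qquad \delta_\alpha(\phi)=\sum_k\big[I_\alpha(\rho,\phi_k\otimes I)-I_\alpha(\rho_A,\phi_k)\big].$$
Lieb's theorem [7] implies $\delta_\alpha\ge0$, and $\tilde D_\alpha=\min_\phi\delta_\alpha(\phi)$ measures quantum correlation. The relations of [11] are
$$UN_\alpha(\phi)\,UN_\alpha(\psi)\ge\sum_kL_k^2+\tilde D_\alpha^2,\tag{2}$$
$$UN_\alpha(\phi)+UN_\alpha(\psi)\ge2\sum_kL_k+2\tilde D_\alpha.\tag{3}$$
Here
$$L_k=\frac{\alpha(1-\alpha)|\mathrm{Tr}\rho_A[\phi_k,\psi_k]|^2}{\sqrt{J_\alpha(\rho_A,\phi_k)J_\alpha(\rho_A,\psi_k)}},$$
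read as zero if the denominator vanishes.

Later work has tightened skew-information relations without a memory term [12–14]. Correlations averaged over all bases, or over complete sets of unbiased bases, have also been computed [15]. To our knowledge, (2) and (3) remain the best two-measurement bounds in terms of $\tilde D_\alpha$. Their correlation term does not depend on the measurements, and all $L_k$ vanish when $\rho_A$ is maximally mixed.

In this paper we show that incompatibility lowers the power with which the correlation enters. We prove relations in product and summation forms that imply (2) and (3), and a sharper relation for qubits. Examples show that the new exponents are optimal.

## Results

Let $d=\dim H_A\ge2$ and $c_{jk}=\mathrm{Tr}\phi_j\psi_k$. Let $c$ be the largest entry of the doubly stochastic matrix $(c_{jk})$, and $s$ its second largest singular value. Set
$$\Lambda=\frac{\sqrt{cd}}{1-s}\ge1.$$
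Mutually unbiased bases have $\Lambda=1$. By the Perron–Frobenius theorem, $s=1$ exactly when some nonzero proper subspace is spanned by vectors of each basis, that is, when the measurements have a common coarse-graining. In that case we set $\Lambda=\infty$. We also write
$$\gamma=\min\{\alpha,1-\alpha,\tfrac13\},\qquad\theta=\frac2{1+\gamma}\in[\tfrac32,2),\qquad\Phi(x)=\max\Big\{x^\theta,\frac x{\sqrt d}\Big\}.$$

The Haar average of $\delta_\alpha$ over all bases is denoted by $\bar D_\alpha$. This is the average correlation studied in [15], which goes back to Luo, Fu and Oh [16]. It satisfies $\tilde D_\alpha\le\bar D_\alpha\le1$.

**Theorem 1** For every state $\rho_{AB}$ and all rank-one projective measurements $\phi,\psi$ on $H_A$,
$$UN_\alpha(\phi)\,UN_\alpha(\psi)\ge\max\Big\{\Big(\tilde D_\alpha+\sum_kL_k\Big)^2,\ \frac{\alpha(1-\alpha)}{16\Lambda^2}\,\Phi(\tilde D_\alpha)\Big\}.\tag{4}$$

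The first entry is a small refinement of the argument in [11]. The second is the main result. Its proof needs some notation and three lemmas.

Put $\beta=4\alpha(1-\alpha)$. In an eigenbasis of $\rho$, a pair of eigenvalues $x,y$ enters $I_\alpha$ with weight proportional to $\sqrt{xy}\,[\cosh\omega-\cosh((2\alpha-1)\omega)]$, where $\omega=\frac12\ln(x/y)$. Since $0\le\cosh(\tau\omega)-1\le\tau^2(\cosh\omega-1)$ for $|\tau|\le1$, we have the standard comparisons
$$\beta I_{1/2}\le I_\alpha\le I_{1/2},\qquad U_\alpha\ge\sqrt\beta\,U_{1/2}.\tag{5}$$

Let $\|\cdot\|$ be the Hilbert–Schmidt norm, $P_j=\phi_j\otimes I$ and $Q_k=\psi_k\otimes I$. The maps
$$\Delta_\phi X=\sum_jP_jXP_j,\qquad\Delta_\psi X=\sum_kQ_kXQ_k,\qquad EX=\frac Id\otimes\mathrm{Tr}_AX$$
are orthogonal projections, and the range of $E$ lies in the ranges of the other two. This gives two orthogonal decompositions
$$\sqrt\rho=E\sqrt\rho+F+Y=E\sqrt\rho+G+Z,$$
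where $Y=\sqrt\rho-\Delta_\phi\sqrt\rho$ and $Z=\sqrt\rho-\Delta_\psi\sqrt\rho$. Note that $\|P_jY\|^2=I_{1/2}(\rho,P_j)$ and $\|Q_kZ\|^2=I_{1/2}(\rho,Q_k)$. Define
$$T=\|F\|^2+\|Y\|^2,\qquad W=\mathrm{Tr}_BY^2,\qquad a=\frac1{\sqrt d}\sum_j\|P_jY\|,\qquad b=\frac1{\sqrt d}\sum_k\|Q_kZ\|.$$
We write $\|W\|_{2/3}=(\mathrm{Tr}W^{2/3})^{3/2}$, which is at least $\mathrm{Tr}W=\|Y\|^2$.

The first lemma is a Rényi uncertainty relation with orders $\frac12,\frac12,\frac23$, of the kind obtained from Dupuis' chain rules [5,17]. We include a direct proof.

**Lemma 1** For every operator $X\ge0$ on $H_A$,
$$\|X\|_{2/3}\le\sqrt c\,\sum_j\sqrt{\mathrm{Tr}X\phi_j}\ \sum_k\sqrt{\mathrm{Tr}X\psi_k}.$$

**Proof** By continuity assume $X>0$. Let $\Gamma_\phi=\sum_j\sqrt{\mathrm{Tr}X\phi_j}\,\phi_j$, and define $\Gamma_\psi$ likewise. Then
$$X=(X^{1/2}\Gamma_\phi^{-1/2})(\Gamma_\phi^{1/2}\Gamma_\psi^{1/2})(\Gamma_\psi^{-1/2}X^{1/2}).$$
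The squared norms of the three factors are $\mathrm{Tr}\Gamma_\phi$, $\mathrm{Tr}\Gamma_\phi\Gamma_\psi\le c\,\mathrm{Tr}\Gamma_\phi\,\mathrm{Tr}\Gamma_\psi$, and $\mathrm{Tr}\Gamma_\psi$. Apply Hölder's inequality for Schatten quasi-norms with $\frac32=\frac12+\frac12+\frac12$. ∎

The second lemma uses the subtraction of the local term in $\delta_\alpha$. To leading order, this subtraction cancels the large eigenvalues of $W$.

**Lemma 2** For every state, $\bar D_\alpha\le T$ and
$$\bar D_\alpha\le64\|F\|^2+4\,\big(\|Y\|^2\big)^{1-3\gamma}\big(d^{-1/2}\|W\|_{2/3}\big)^{2\gamma}.\tag{6}$$

**Proof** We have $\sum_jI_\alpha(\rho,P_j)=1-\mathrm{Tr}\rho^\alpha\Delta_\phi(\rho^{1-\alpha})$, and the Haar average of $\Delta_\phi$ is $(\mathrm{id}+dE)/(d+1)$. Averaging, and using (5) for the bipartite term, gives
$$\bar D_\alpha\le T-T_A,\qquad T_A=1-\tfrac1d\mathrm{Tr}\rho_A^\alpha\,\mathrm{Tr}\rho_A^{1-\alpha}\ge0.$$

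Let $\{e_i\}$ be an eigenbasis of $W$ and $\Pi_i=|e_i\rangle\langle e_i|\otimes I$. Write $\langle\cdot\rangle$ for the uniform average over $i$, and put
$$r_i=d\|\Pi_i\sqrt\rho\|^2=d\langle e_i|\rho_A|e_i\rangle,\qquad x_i=\sqrt d\,\|\Pi_i(F+Y)\|.$$
Then $\langle r\rangle=1$ and $\langle x^2\rangle=T$. Since $d\|\Pi_iE\sqrt\rho\|^2=1-T$, we also have $\sqrt{r_i}\ge x_i-1$.

By concavity, $1-T_A\le\langle r^\alpha\rangle\langle r^{1-\alpha}\rangle$, and both factors are at most 1. Let $\chi$ be the indicator of any set of indices. Expanding the product and using Jensen's inequality on the complement of this set,
$$\langle r^\alpha\rangle\langle r^{1-\alpha}\rangle\le\langle(1-\chi)r\rangle+\langle\chi r^\alpha\rangle+\langle\chi r^{1-\alpha}\rangle.$$
The best choice of the set gives
$$T_A\ge\langle g(r)\rangle,\qquad g(r)=\max\{0,\ r-r^\alpha-r^{1-\alpha}\}.$$
The function $g$ is nondecreasing, because $r-r^\alpha-r^{1-\alpha}=r(1-r^{\alpha-1}-r^{-\alpha})$.

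Let $q=2-2\gamma\in[\frac43,2)$. If $x_i\le3^{3/2}$, then $x_i^2\le3x_i^q$. Otherwise $g(r_i)\ge(x_i-1)^2-(x_i-1)-(x_i-1)^q$, so that $x_i^2-g(r_i)\le3x_i+x_i^q\le3x_i^q$. Therefore
$$\bar D_\alpha\le\langle\min\{x^2,3x^q\}\rangle.$$

Now $x_i\le\xi_i+\eta_i$, where $\xi_i=\sqrt d\|\Pi_iY\|$ and $\eta_i=\sqrt d\|\Pi_iF\|$. If $\eta_i\ge\xi_i/7$, then $x_i^2\le64\eta_i^2$. Otherwise $3x_i^q\le3(8/7)^2\xi_i^q\le4\xi_i^q$. Hence, by Hölder's inequality,
$$\bar D_\alpha\le64\langle\eta^2\rangle+4\langle\xi^2\rangle^{1-3\gamma}\langle\xi^{4/3}\rangle^{3\gamma}.$$
We have $\langle\eta^2\rangle=\|F\|^2$, and the numbers $\xi_i^2$ are the eigenvalues of $dW$. This is (6). ∎

The third lemma shows that small uncertainties control the right-hand side of (6).

**Lemma 3** Suppose that $UN_{1/2}(\phi)\le u\le v$, $UN_{1/2}(\psi)\le v$ and $\Lambda^2v\le1/64$, with $\Lambda<\infty$. Then
$$\|F\|\le\tfrac32\Lambda v,\qquad a\le\tfrac32v,\tag{7}$$
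$$0.98\,a\le u+3\Lambda v\|Y\|,\tag{8}$$
$$d^{-1/2}\|W\|_{2/3}\le\tfrac92\Lambda^2av.\tag{9}$$

**Proof** Since $U_{1/2}\ge I_{1/2}$, we have $\|Y\|^2\le u$ and $\|Z\|^2\le v$. Put $t=\max\{\|F\|,\|G\|\}$ and $N=\max\{a,b\}$.

Applying $\Delta_\phi$ to $F+Y=G+Z$ gives $F=\Delta_\phi G+\Delta_\phi Z$. Write $G=\sum_k\psi_k\otimes G_k$, where $\sum_kG_k=0$. Then $\Delta_\phi G=\sum_j\phi_j\otimes\sum_kc_{jk}G_k$, so $\|\Delta_\phi G\|\le s\|G\|$. Moreover,
$$\|\Delta_\phi(Q_kZ)\|^2=\sum_jc_{jk}\|Q_kZP_j\|^2\le c\|Q_kZ\|^2.$$
Thus $\|\Delta_\phi Z\|\le\min\{\sqrt{cd}\,b,\sqrt v\}$. The same estimates hold with the bases exchanged, and so
$$t\le\Lambda\min\{N,\sqrt v\}.\tag{10}$$
In particular $T\le t^2+u\le1/32$, and $\sqrt{1-T}\ge0.98$.

Next let $p_j=\mathrm{Tr}\rho P_j$ and $R_j=P_j-p_jI$. Then $J_{1/2}(\rho,P_j)=\frac12\|\{\sqrt\rho,R_j\}\|^2$. Projecting the anticommutator with $\Delta_\phi$ gives
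$$\sqrt{J_{1/2}(\rho,P_j)}\ge\sqrt2\,\|R_j(E\sqrt\rho+F)\|\ge\sqrt{(1-T)/d}-\sqrt2\,\|R_jF\|.$$
The last step uses
$$\|R_jE\sqrt\rho\|^2=\frac{1-T}d\big[(1-p_j)^2+(d-1)p_j^2\big]\ge\frac{1-T}{2d}.$$
Multiply by $\|P_jY\|$ and sum over $j$. Since $\sum_jR_j^2\le2I$, the Cauchy–Schwarz inequality gives the first of the following bounds, and the second follows by symmetry:
$$0.98\,a\le u+2t\|Y\|,\qquad0.98\,b\le v+2t\|Z\|.\tag{11}$$
By (10), $0.98N\le v+2\Lambda\sqrt v\,N\le v+N/4$. Hence $N\le\frac32v$ and $t\le\frac32\Lambda v$, which proves (7) and (8).

Finally, $\sum_j\sqrt{\mathrm{Tr}W\phi_j}=\sqrt d\,a$. Since $Y=Z+G-F$,
$$\sum_k\sqrt{\mathrm{Tr}W\psi_k}=\sum_k\|Q_kY\|\le\sqrt d\,(b+2t)\le\tfrac92\sqrt d\,\Lambda v.$$
Lemma 1 and $\sqrt{cd}\le\Lambda$ give (9). ∎

**Proof of Theorem 1** We have $UN_\alpha(\phi)\ge\tilde D_\alpha+\sum_kI_\alpha(\rho_A,\phi_k)$, and likewise for $\psi$. By (1), $\sqrt{I_\alpha(\rho_A,\phi_k)I_\alpha(\rho_A,\psi_k)}\ge L_k$. The Cauchy–Schwarz inequality then gives the first entry of (4).

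For the second entry we may assume $\Lambda<\infty$. Put
$$u=UN_\alpha(\phi)/\sqrt\beta,\qquad v=UN_\alpha(\psi)/\sqrt\beta,\qquad z=\Lambda^2uv,$$
and label the bases so that $u\le v$. We must prove $\Phi(\tilde D_\alpha)\le64z$. By (5), $u$ and $v$ bound the corresponding $UN_{1/2}$ from above, and
$$\tilde D_\alpha\le\|Y\|^2\le u.$$
If $\Lambda^2v>1/64$, then $64z\ge\tilde D_\alpha\ge\Phi(\tilde D_\alpha)$. So assume $\Lambda^2v\le1/64$. Then Lemma 3 applies, and $z\le1$.

*The linear term.* If $\Lambda v\ge1/(10\sqrt d)$, then $\tilde D_\alpha\le10\sqrt d\,z$. Otherwise (8) and $\|Y\|\le\sqrt d\,a$ give $0.98a\le u+0.3a$, so $a\le\frac32u$. By (9),
$$\tilde D_\alpha\le\mathrm{Tr}W\le\|W\|_{2/3}\le7\sqrt d\,z.$$

*The dimension-free term.* If $\Lambda v\ge\sqrt u/64$, then $64z\ge u^{3/2}\ge\tilde D_\alpha^\theta$. Otherwise (8) gives $a\le\frac{10}9u$, and (9) gives $d^{-1/2}\|W\|_{2/3}\le5z$. In this case $(\Lambda v)^3\le2^{-12}z$, so (7) gives $64\|F\|^2\le z^{2/3}$. Also $\|Y\|^2\le u\le z^{1/2}$. Lemma 2 now yields
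$$\tilde D_\alpha\le z^{2/3}+4\cdot25^\gamma z^{(1+\gamma)/2}\le(1+6\cdot8^\gamma)\,z^{1/\theta}\le(64z)^{1/\theta}.$$
Here we used $z^{2/3}\le z^{1/\theta}$, $(25/8)^\gamma\le3/2$ and $64^{1/\theta}=8^{1+\gamma}$. ∎

Theorem 1 implies (2). When $s<1$ and the $L_k$ vanish, the ratio of the new bound to (2) diverges as $\tilde D_\alpha\to0$. For unbiased bases the term $\tilde D_\alpha^\theta$ makes this divergence uniform in the dimension.

In summation form, the minimal correlation can be replaced by the larger average correlation.

**Theorem 2** Under the assumptions of Theorem 1,
$$UN_\alpha(\phi)+UN_\alpha(\psi)\ge\max\Big\{2\tilde D_\alpha+2\sum_kL_k,\ \frac{\sqrt{\alpha(1-\alpha)}}{32\Lambda^2}\sqrt{\Phi(\bar D_\alpha)}\Big\}.\tag{12}$$

**Proof** The first entry is (3). With $u\le v$ as above, it suffices to show $\sqrt{\Phi(\bar D_\alpha)}\le64\Lambda^2v$. This is clear if $\Lambda^2v>1/64$.

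Otherwise let $y=\Lambda^2v^2\le2^{-12}$. Lemma 3 gives $\|F\|^2\le\frac94y$ and $d^{-1/2}\|W\|_{2/3}\le7y$. Also $\|Y\|^2\le y^{1/2}$. The two bounds of Lemma 2 give
$$\bar D_\alpha\le\|F\|^2+\|W\|_{2/3}\le10\sqrt d\,y,\qquad\bar D_\alpha\le144y+4\cdot49^\gamma y^{1/\theta}\le24\,y^{1/\theta}.$$
Hence $\Phi(\bar D_\alpha)\le24^2\Lambda^2v^2$. ∎

For a qubit, a direct argument gives a much better coefficient.

**Theorem 3** If $d=2$, then for a memory of any finite dimension,
$$UN_\alpha(\phi)\,UN_\alpha(\psi)\ge2\kappa_\alpha\,c(1-c)\,\tilde D_\alpha,\qquad\kappa_\alpha=\sqrt{1-\big(\alpha^2+(1-\alpha)^2\big)^4}.\tag{13}$$

**Proof** For $\mathbf n\in\mathbb R^3$, consider the quadratic forms
$$M(\mathbf n)=I_\alpha(\rho,\mathbf n\cdot\boldsymbol\sigma\otimes I),\qquad M_A(\mathbf n)=I_\alpha(\rho_A,\mathbf n\cdot\boldsymbol\sigma),\qquad V(\mathbf n)=V(\rho_A,\mathbf n\cdot\boldsymbol\sigma).$$
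The measurement along a unit vector $\mathbf n$ has $UN_\alpha=\frac12\sqrt{M(\mathbf n)[2V(\mathbf n)-M(\mathbf n)]}$. Moreover, $\mu=2\tilde D_\alpha$ is the least eigenvalue of $M-M_A$. We may assume $\mu>0$.

Take the third axis along the Bloch vector $\mathbf r$ of $\rho_A$, and put $w=\sqrt{1-|\mathbf r|^2}$. Then
$$V=\mathrm{diag}(1,1,w^2),\qquad M_A=\mathrm{diag}(\nu,\nu,0),$$
where $\beta(1-w)\le\nu\le1-w$ by (5). Since $M_A+\mu I\le M\le V$, we have $\mu\le w^2$ and $\nu+\mu\le1$.

The function $x(2V-x)$ increases on $[0,V]$. For a lower bound we may therefore replace $M$ by $\mathrm{diag}(x_1,x_1,x_3)$ and $2V-M$ by $\mathrm{diag}(y_1,y_1,y_3)$, where
$$x_1=\nu+\mu,\qquad x_3=\mu,\qquad y_1=2-\nu-\mu,\qquad y_3=2w^2-\mu.$$
Note that $x_1y_1\ge\mu(2-\mu)\ge x_3y_3$.

Let $\mathbf n_1,\mathbf n_2$ be the measurement axes and $\mathbf k=\mathbf n_1\times\mathbf n_2$, so that $|\mathbf k|^2=4c(1-c)$. Every positive semidefinite form $H$ satisfies $H(\mathbf n_1)H(\mathbf n_2)\ge(\mathrm{adj}\,H)(\mathbf k)$. Applying this to both diagonal forms and using Cauchy–Schwarz,
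$$4\,UN_\alpha(\phi)UN_\alpha(\psi)\ge(k_1^2+k_2^2)\sqrt{x_1y_1x_3y_3}+k_3^2x_1y_1\ge|\mathbf k|^2\sqrt{x_1y_1x_3y_3}.$$
The ratio $x_1y_1x_3y_3/\mu^2=(1+\nu/\mu)(2-\nu-\mu)(2w^2-\mu)$ decreases in $\mu$. It is therefore at least its value at $\mu=w^2$, which is $1-(1-\nu-w^2)^2$. Finally,
$$0\le1-\nu-w^2\le1-\beta+\beta w-w^2\le(1-\beta/2)^2.$$
As $1-\beta/2=\alpha^2+(1-\alpha)^2$, this proves (13). ∎

The first two examples use one family of states. Let $\Pi$ project onto a subspace $\mathcal K\subset H_A$ with orthonormal basis $e_1,\dots,e_n$, where $2\le n<d$. For $0<\epsilon<1$, put
$$\rho=\lambda(I-\Pi)\otimes|0\rangle\langle0|+\epsilon|\tau\rangle\langle\tau|,\qquad|\tau\rangle=\frac1{\sqrt n}\sum_{i=1}^n|e_i\rangle|i\rangle,\qquad\lambda=\frac{1-\epsilon}{d-n}.$$
For a rank-one projector $\chi$ with $\pi=\mathrm{Tr}\chi\Pi$, direct calculation gives
$$I_\alpha(\rho,\chi\otimes I)=\lambda\pi(1-\pi)+\frac{\epsilon\pi}n\Big(1-\frac\pi n\Big),\qquad I_\alpha(\rho_A,\chi)=\Big(\lambda+\frac\epsilon n-h\Big)\pi(1-\pi),$$
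where $h=\lambda^\alpha(\epsilon/n)^{1-\alpha}+\lambda^{1-\alpha}(\epsilon/n)^\alpha$. The difference is $h\pi(1-\pi)+\frac\epsilon n(1-\frac1n)\pi^2$. The values of $\pi$ in any basis sum to $n$, so
$$\min\{nh,\ \epsilon(1-1/n)\}\le\tilde D_\alpha\le\epsilon(1-1/n).\tag{14}$$
The upper bound comes from a basis containing $e_1,\dots,e_n$. It is attained when $\epsilon\le n/d$, since then $\lambda\ge\epsilon/n$.

We also have $J_\alpha(\rho,\chi\otimes I)\le2\,\mathrm{Tr}\rho_A\chi$. If exactly $\ell$ vectors of a basis are not orthogonal to $\mathcal K$, Cauchy–Schwarz therefore gives
$$UN_\alpha^2\le2(n\lambda+\epsilon)\min\{1,\ \ell\lambda+\epsilon\}.\tag{15}$$
If $\mathcal K$ is spanned by vectors of the basis, then each $\pi$ is 0 or 1 and $UN_\alpha\le\sqrt2\,\epsilon$.

**Example 1** Take any two bases in dimension $d\ge4$, and any $0<D\le1/8$. Let $\mathcal K$ be spanned by $n=\max\{2,\lceil2Dd\rceil\}$ vectors of $\phi$, and let $\epsilon=D/(1-1/n)$. Then $n\le d/2$ and $\epsilon\le2D\le n/d$, so $\tilde D_\alpha=D$.

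Here $UN_\alpha(\phi)\le2\sqrt2D$, and (15) gives $UN_\alpha(\psi)\le\sqrt{6n/d}$. Since $n/d\le3\max\{D,1/d\}$, the product is at most $12\max\{D^{3/2},D/\sqrt d\}$. Together with Theorem 1, this shows that for every pair of mutually unbiased bases and $\frac13\le\alpha\le\frac23$,
$$\frac1{72}\max\Big\{D^{3/2},\frac D{\sqrt d}\Big\}\le\inf_{\rho:\ \tilde D_\alpha=D}UN_\alpha(\phi)UN_\alpha(\psi)\le12\max\Big\{D^{3/2},\frac D{\sqrt d}\Big\}.\tag{16}$$
The upper bound holds for all $\alpha$, so the linear order and the factor $d^{-1/2}$ in (4) cannot be improved.

Now suppose that $s=1$ and $d\ge3$. We can choose $\mathcal K$ to be spanned by vectors of each basis. For $\epsilon\le n/d$ the product is then at most $2\epsilon^2\le8\tilde D_\alpha^2$. Thus the exponent 2 in (2) is optimal exactly when the measurements have a common coarse-graining. (For $d=2$ this is the case $\phi=\psi$, covered by the pure states in Example 3.)

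**Example 2** Let $d=m^2$, and let $\{z_i\}$ and $\{x_i\}$ be the standard and Fourier bases of $\mathbb C^m$. Measure in the unbiased bases $\{z_i\otimes z_j\}$ and $\{x_i\otimes x_j\}$. Take
$$\mathcal K=\mathrm{span}\{z_i\otimes x_j:\ i,j\in\{1,2\}\}.$$
Like the combs of Donoho and Stark [18], this subspace is localized in both bases, with $\ell=2m$. Let $m\to\infty$ and use (14) and (15).

- For $\epsilon=4/m^2$, we have $\tilde D_\alpha=3/m^2$, and both uncertainties are $O(m^{-3/2})$.
- For $\epsilon=1/m$, $\tilde D_\alpha$ is at least a constant times $m^{-1-\min\{\alpha,1-\alpha\}}$, and both uncertainties are $O(m^{-1})$.

Use the first choice when $\frac13\le\alpha\le\frac23$, and the second otherwise. Then $\tilde D_\alpha\to0$ and
$$\big[UN_\alpha(\phi)+UN_\alpha(\psi)\big]^2=O(\tilde D_\alpha^\theta).$$
So for every $\alpha$, no dimension-free version of Theorem 1 or Theorem 2 holds with an exponent smaller than $\theta$.

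**Example 3** Let $d=2$ and $\alpha=1/2$, and measure $\sigma_z$ and $\sigma_x$. Consider the separable state
$$\rho=\tfrac12|\chi_+\rangle\langle\chi_+|\otimes|0\rangle\langle0|+\tfrac12|\chi_-\rangle\langle\chi_-|\otimes|1\rangle\langle1|,$$
where $\chi_\pm$ have Bloch vectors $(\pm\frac12,0,\frac{\sqrt3}2)$. Then
$$M=\mathrm{diag}(\tfrac34,1,\tfrac14),\qquad M_A=\mathrm{diag}(\tfrac12,\tfrac12,0),\qquad V=\mathrm{diag}(1,1,\tfrac14).$$
Hence $\tilde D_{1/2}=1/8$, and the two uncertainties are $1/8$ and $\sqrt{15}/8$. Equality holds in (13), whose coefficient here is $\sqrt{15}/8$. The bound (2) is smaller by a factor $\sqrt{15}$.

For arbitrary $c$ and $\alpha$, take a pure state with Schmidt basis $\phi$. Then $M=V$ and $UN_\alpha(\phi)=\tilde D_\alpha=w^2/2$, while $UN_\alpha(\psi)\to2c(1-c)$ as $w\to0$. So the coefficient in (13) can never exceed $2c(1-c)$. At $\alpha=1/2$, (13) is within a factor $\sqrt{15}/4\approx0.968$ of optimal for every pair of measurements.

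**Example 4** For the two-qubit Werner states considered in [11], $V=I$, $M_A=0$ and $M=2\tilde D_\alpha I$. The product of the uncertainties is therefore $\tilde D_\alpha(1-\tilde D_\alpha)$. For $\sigma_x$ and $\sigma_z$, (2) gives $\tilde D_\alpha^2$, while (13) gives $\kappa_\alpha\tilde D_\alpha/2$, which has the correct order.

For the classically correlated state $\frac12(|+\rangle\langle+|\otimes|0\rangle\langle0|+|-\rangle\langle-|\otimes|1\rangle\langle1|)$, also considered in [11], the bound (3) is zero. Here $\bar D_\alpha=1/3$, so Theorem 2 gives a positive bound.

## Conclusion

We have found the optimal power of the correlation in uncertainty relations based on Wigner–Yanase–Dyson skew information with quantum memory. In fixed dimension, the product of the uncertainties is at least linear in $\tilde D_\alpha$ unless the measurements have a common coarse-graining. For mutually unbiased bases the optimal dimension-free exponent is $3/2$ when $\frac13\le\alpha\le\frac23$, and $2/(1+\min\{\alpha,1-\alpha\})$ otherwise. In the first range, (16) determines the least product up to universal constants. The summation form holds with half these exponents and with the average correlation.

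For $d\ge3$ the numerical constants are not optimized, and the new term in (4) exceeds $\tilde D_\alpha^2$ only for weak correlations. We do not claim that the dependence of the prefactors on $\Lambda$ or $\alpha$ is optimal.
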